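# Grothendieck topologies are short exact sequences in a normal category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferguson and Janelidze identified the Grothendieck topologies on a small category with the short exact sequences whose middle term is the form of sieves. Their ambient category has four defects: it is not pointed, kernels do not compose, cokernels are not stable under pullback, and a morphism need not be a cokernel followed by a monomorphism. We remove all four at once. The classification holds in a full subcategory of theirs that is pointed, Barr-exact, normal, and homological in the sense of Grandis. The construction works over every elementary topos and is characterized by a maximality property. We also show how much more is possible. Small limits can be had on all slices of the base exactly when principal sieves satisfy the descending chain condition. The split short five lemma can be had on all slices exactly when the base is a groupoid.

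## 1. Introduction

### Previous results

Let $\mathcal C$ be a small category and $\Omega$ its presheaf of sieves. A Grothendieck topology $J$ gives a sequence

$$J\longrightarrow \Omega\xrightarrow{\ q_J\ }\Omega_J, \tag{1}$$

where $\Omega_J$ consists of the $J$-closed sieves and $q_J$ is closure. The correspondence between Grothendieck topologies, Lawvere–Tierney topologies and frame quotients of $\Omega$ is classical [MM, J1, J2].

Ferguson and Janelidze sought a category in which the sequences (1) are exactly the short exact sequences with middle term $\Omega$. Their main theorem [FJ, Theorem 3.1] says that the category $\mathbf{DFrm}(\mathcal C)$ of *distributivity forms* has this property. They prove an analogue for Lawvere–Tierney topologies when small unions of subobjects exist [FJ, Theorem 3.3]. To my knowledge these are the strongest results of this kind.

They also establish the four defects listed in the abstract [FJ, §2.2 and Theorems 2.9–2.11], and conclude that the exactness structure is "unfortunately, not particularly well behaved". Two known pointed categories do not help, because they have the wrong short exact sequences:

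- Presheaves of meet-semilattices form a homological category, but there every pullback-stable filter of sieves is a kernel [FJ, §4.2].
- In the category of frames and finite-meet-preserving maps of Faul and Manuell [FM], only the open quotients are cokernels.

### Terminology

A pointed category with kernels and cokernels is *homological*, in the sense of Grandis [G], if three conditions hold:

- kernels compose;
- cokernels compose;
- for normal subobjects $K\le L$ of $A$, the composite $L\to A\to A/K$ is a cokernel followed by a kernel.

A pointed regular category is *normal* [Ja] if every regular epimorphism is a cokernel. Cokernels and monomorphisms then form a pullback-stable factorization system. Pullback-stability of cokernels on its own is studied in [MaMe] under the name *prenormality*.

Short exact sequences are counted up to isomorphism fixing the middle term.

### New results

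An *inhabited frame* is a poset with finite meets and joins of inhabited subsets, in which binary meets distribute over those joins. For an elementary topos $\mathcal S$, let $\mathbf I(\mathcal S)$ be the category of inhabited frames in $\mathcal S$. One further axiom (Definition 3.1) defines the full subcategory $\mathbf W(\mathcal S)$ of *weakly Boolean* objects. When $\mathcal S$ is the topos of presheaves on $\mathcal C$, we write $\mathbf I(\mathcal C)$ and $\mathbf W(\mathcal C)$. We identify a Lawvere–Tierney topology $j$ with the subobject $J=\{p: jp=1\}$ of $\Omega$.

**Theorem A.** *Let $\mathcal S$ be any elementary topos.*

1. *The categories $\mathbf I(\mathcal S)$ and $\mathbf W(\mathcal S)$ are pointed, Barr-exact and homological, and their cokernels are stable under pullback.*
2. *The category $\mathbf W(\mathcal S)$ is normal and contains $\Omega$.*
3. *In either category, (1) gives a bijection between Lawvere–Tierney topologies and short exact sequences with middle term $\Omega$. More generally, for topologies $J\subseteq K$, the short exact sequences with middle term $K/J$ correspond to the topologies between $J$ and $K$.*
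4. *Both $\mathbf I(\mathcal C)$ and $\mathbf W(\mathcal C)$ embed as full subcategories of $\mathbf{DFrm}(\mathcal C)$.*

The main theorem of [FJ] follows, with its maximality hypothesis weakened (Corollary 4.1). The table compares the categories; "no" means that the property fails in general.

| | $\mathbf{DFrm}(\mathcal C)$ | $\mathbf I(\mathcal C)$ | $\mathbf W(\mathcal C)$ |
|---|---|---|---|
| pointed | no | yes | yes |
| kernels compose | no | yes | yes |
| cokernels are pullback-stable | no | yes | yes |
| (cokernel, mono) factorizations | no | no | yes |
| limits | small | small | finite; see Theorem C |

The category $\mathbf W$ is the largest possible choice inside $\mathbf I$.

**Theorem B.** *Let $\mathbf N_X\subseteq\mathbf I(\mathcal S/X)$, for $X\in\mathcal S$, be full replete subcategories preserved by the pullback functors. Suppose that each contains the subobject classifier, is closed under finite limits and quotients, and is normal. Then $\mathbf N_X\subseteq \mathbf W(\mathcal S/X)$ for all $X$. The categories $\mathbf W(\mathcal S/X)$ themselves satisfy these hypotheses.*

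The last two results concern arbitrary ambient categories. A *realization over $\mathcal C$* consists of:

- a category $\mathcal A$ with finite limits;
- a functor $U$ from $\mathcal A$ to pointed presheaves on $\mathcal C$ that preserves finite limits;
- an object $\hat\Omega$ and, for every topology $J$, a cokernel $\hat q_J:\hat\Omega\to\hat\Omega_J$ with $U\hat q_J=q_J$.

The base points are the maximal sieves. Cokernels are taken relative to the *null* morphisms, those that $U$ sends to the constant map at the base point. All three categories in the table are realizations.

A realization is *proper* if every morphism is a cokernel followed by a monomorphism. It is *countably complete* if $\mathcal A$ has countable limits and $U$ preserves them.

**Theorem C.** *For a small category $\mathcal C$, the following are equivalent.*

1. *The principal sieves on each object satisfy the descending chain condition.*
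2. *For every $X$, the category $\mathbf W(\mathcal C/X)$ is closed under small limits in $\mathbf I(\mathcal C/X)$.*
3. *Every slice $\mathcal C/X$ has a proper, countably complete realization.*

*In that case $\mathbf W(\mathcal C)$ also has all small limits. A poset has a proper, countably complete realization if and only if it is well-founded.*

For finite categories and for the simplex category, $\mathbf W(\mathcal C)$ therefore has every property in the table, including small limits. For the poset of open subsets of $\mathbb R$, no realization is both proper and countably complete.

**Theorem D.** *The category $\mathcal C$ is a groupoid if and only if every slice $\mathcal C/X$ has a pointed realization, with $U$ faithful, that satisfies the split short five lemma.*

In particular, "normal" in Theorem A cannot be improved to "semi-abelian".

### Ideas taken from elsewhere

Viewing (1) as a short exact sequence is due to [FJ]. Constant-top maps serve as null maps in [FM] and [FJ]. Lemma 2.2 adapts the standard description of an intersection of open sublocales.

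Definition 3.1 uses the nuclei $((-\Rightarrow p)\Rightarrow p)$ that define Boolean subtoposes [J2, A4.5]. It resembles the Löb principle for scattered toposes [EJP]. Other relative notions of Booleanness, which we do not use, are discussed in [Ji]. The chain condition of Theorem C occurs in work of Lindenhovius [L] and Marquès [Mq] on a different question, the rigidity of topologies.

## 2. Inhabited frames

In Sections 2, 3 and 5 we argue in the internal language of $\mathcal S$, without choice or excluded middle. "Surjective" and "injective" mean epic and monic in $\mathcal S$.

Morphisms of inhabited frames preserve finite meets, including the top $1$, and inhabited joins. An inhabited frame $A$ is a distributive lattice, possibly without a bottom. It has an implication
$$a\to b=\bigvee\{x: x\wedge a\le b\},$$
since this set contains $b$. For each $b\in A$, the maps $x\mapsto x\vee b$ from $A$ to $A$ and $x\mapsto x\wedge b$ from $A$ to ${\downarrow}b$ are morphisms.

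An inhabited join of copies of $1$ is $1$. Hence the constant map $1$ is always a morphism, and the one-element poset is a zero object. Any limit that exists in $\mathcal S$ lifts to $\mathbf I(\mathcal S)$, with componentwise operations.

A *congruence* on $A$ is an equivalence relation closed under finite meets and inhabited joins in $A\times A$. Each congruence class contains its own join, which is therefore its largest element.

**Lemma 2.1.** *The category $\mathbf I(\mathcal S)$ is Barr-exact. Its regular epimorphisms are the surjective morphisms.*

*Proof.* Let $\theta$ be a congruence and $q:A\to A/\theta$ the quotient meet-semilattice. Let $S\subseteq A$ be inhabited, and suppose that $qs\le qc$ for all $s\in S$. Then $s\mathrel\theta(s\wedge c)$ for all $s\in S$. Taking joins gives $\bigvee S\mathrel\theta (c\wedge\bigvee S)$, so $q(\bigvee S)\le qc$. Thus $q(\bigvee S)$ is the join of $qS$.

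Every inhabited subset of $A/\theta$ is the image of its preimage, which is inhabited. So $A/\theta$ is an inhabited frame and $q$ is a morphism. For the same reason, a morphism that is constant on the fibres of a surjective morphism factors through it by a morphism.

Hence congruences are effective, and surjections are coequalizers of their kernel pairs. Every morphism is a surjection followed by an injection, and surjections are stable under pullback in $\mathcal S$. ∎

The kernel of $f$ is $\ker f=f^{-1}(1)$. It is a *filter*, that is, an up-set closed under finite meets. Every filter is an inhabited frame under the operations of $A$.

We say that a morphism or congruence *kills* a subset $K$ if it identifies every element of $K$ with $1$. Let $\theta_K$ be the intersection of all congruences killing $K$, and put $A/K=A/\theta_K$. The cokernel of $f:B\to A$ is $A\to A/f(B)$. So a morphism $q$ is a cokernel exactly when it is surjective with kernel pair $\theta_{\ker q}$. Equivalently, $q$ is surjective and every morphism killing $\ker q$ is constant on the fibres of $q$.

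Call $x\in A$ *$K$-closed* if, for all $y\in A$ and $k\in K$, the inequality $y\wedge k\le x$ implies $y\le x$.

**Lemma 2.2.** *If $a\mathrel{\theta_K}b$, and $x$ is $K$-closed with $a\le x$, then $b\le x$.*

*Proof.* Write $a\sim b$ if $a$ and $b$ have the same $K$-closed upper bounds. This equivalence relation is compatible with inhabited joins. If $x$ is $K$-closed, then so is $c\to x$. Since $a\wedge c\le x$ is equivalent to $a\le c\to x$, the relation is also compatible with meets.

If $k\in K$ lies below a $K$-closed $x$, then $1\wedge k\le x$, so $x=1$. Thus $\sim$ is a congruence killing $K$, and it contains $\theta_K$. ∎

**Proposition 2.3.** *Cokernels in $\mathbf I(\mathcal S)$ are stable under pullback.*

*Proof.* Let $q:A\to Q$ be a cokernel with kernel $K$, and let $g:H\to Q$ be a morphism. Put $P=\{(x,h):qx=gh\}$. The projection $P\to H$ is surjective, with kernel $K\times\{1\}$. Let $r$ be a morphism out of $P$ killing this kernel. We must show that $r(a,h)$ depends only on $h$.

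Fix $(a,h)\in P$, and put
$$t=\bigvee\{x:qx=gh\},\qquad m=\bigvee\{x: qx=gh,\ r(x,h)=r(a,h)\}.$$
Both sets contain $a$. Hence $m\le t$, $qm=qt=gh$, and $r(m,h)=r(a,h)$.

We claim that $t\to m$ is $K$-closed. Suppose that $y\wedge k\wedge t\le m$ with $k\in K$, and put $x=(y\wedge t)\vee m$. Then $m\le x\le t$, so $qx=gh$. Also $x\wedge k=m\wedge k$. Since $r(k,1)=1$, we get
$$r(x,h)=r(x\wedge k,h)=r(m\wedge k,h)=r(m,h)=r(a,h).$$
Therefore $x\le m$, which gives $y\le t\to m$. This proves the claim.

Now $m\mathrel{\theta_K}t$, because $q$ is a cokernel, and $m\le t\to m$. Lemma 2.2 gives $t\le t\to m$, so $t=m$. Thus $r(a,h)=r(t,h)$, and $t$ depends only on $h$. ∎

**Lemma 2.4.** *Every congruence $\theta$ on a filter $L\subseteq A$ is the restriction of a congruence $\theta^A$ on $A$.*

*Proof.* Put $x\mathrel{\theta^A}y$ if $(x\vee l)\mathrel\theta(y\vee l)$ for all $l\in L$. This is the intersection of the inverse images of $\theta$ under the morphisms $-\vee l:A\to L$, so it is a congruence. It contains $\theta$. If $x,y\in L$ and $x\mathrel{\theta^A}y$, then taking $l=x\wedge y$ gives $x\mathrel\theta y$. ∎

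**Proposition 2.5.** *The category $\mathbf I(\mathcal S)$ is homological.*

*Proof.* The normal subobjects of $A$ are the classes of $1$ under congruences. Suppose that $L$ is the class of $1$ for a congruence $\varphi$ on $A$, and $K$ is the class of $1$ for a congruence $\theta$ on $L$. Then $K$ is the class of $1$ for $\varphi\cap\theta^A$. So kernels compose.

Let $f$ and $g$ be composable cokernels, and let $r$ kill $\ker(gf)$. Then $r$ kills $\ker f$, so $r=r'f$. Since $f$ is surjective, $r'$ kills $\ker g$ and factors through $g$. So the surjection $gf$ is a cokernel.

Finally, let $K\subseteq L$ be normal in $A$, and let $\theta$ be the least congruence on $L$ killing $K$. Then $\theta^A$ kills $K$, so it contains the congruence $\theta_K$ on $A$. Hence $\theta_K$ restricts to exactly $\theta$ on $L$, and $L/K\to A/K$ is injective. Its image is the kernel of $A/K\to A/L$. Thus $L\to L/K\to A/K$ is the required factorization. ∎

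The category $\mathbf I(\mathbf{Set})$ is not normal. The map $\{0<a<1\}\to\{0<1\}$ sending $0$ and $a$ to $0$ is a surjective morphism with trivial kernel, but it is not injective.

## 3. Weakly Boolean objects

For $a\in A$ and a truth value $p\in\Omega$, define
$$a^p=\bigvee\bigl(\{a\}\cup\{1\mid p\}\bigr),$$
where $\{1\mid p\}=\{x: x=1\text{ and }p\}$. Thus $a^p\le x$ holds exactly when $a\le x$ and $p\Rightarrow(x=1)$. In $\Omega$ we have $a^p=a\vee p$.

Every morphism satisfies $f(a^p)=(fa)^p$. For fixed $a$, the map $p\mapsto a^p$ is a morphism $\Omega\to A$. It preserves inhabited joins by the description of upper bounds just given, and binary meets by distributivity. Also $a^1=1$ and $a^0=a$.

Write $C_p(a,b)$ for the statement
$$\exists c\in A:\qquad c\vee b=1\quad\text{and}\quad c\wedge b\le a^p .$$
It is monotone in $p$, and morphisms preserve it.

If $c$ is a witness, so is $c\vee a^p$. Call a witness *reduced* if $c\ge a^p$. Morphisms preserve reduced witnesses. A reduced witness is unique: if $c$ and $c'$ are both reduced, then
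$$c=c\wedge(c'\vee b)\le c'\vee a^p=c',$$
and symmetrically $c'\le c$.

**Definition 3.1.** An inhabited frame $A$ is *weakly Boolean* if
$$\forall a,b\in A\ \ \forall p\in\Omega:\qquad \bigl(C_p(a,b)\Rightarrow p\bigr)\Rightarrow p .$$

In words, when proving $p$ one may assume $C_p(a,b)$. In a Boolean topos the axiom reduces to $C_0(a,b)$, and says that every ${\uparrow}a$ is a Boolean algebra. In general it is much weaker.

**Lemma 3.2.** *In every topos, $\Omega$ is weakly Boolean.*

*Proof.* Assume $C_p(a,b)\Rightarrow p$. If $b$ holds, then $c=0$ is a witness, so $p$ holds. Thus $b\le p\le a^p$. But then $c=1$ is a witness, so $p$ holds. ∎

**Lemma 3.3.** *Weakly Boolean objects are closed under quotients and finite limits.*

*Proof.* *Quotients.* Let $f:A\to B$ be surjective, with $A$ weakly Boolean. If $C_p(fa,fb)\Rightarrow p$, then $C_p(a,b)\Rightarrow p$, so $p$ holds.

*Finite products.* In the zero object $C_p$ always holds, so that object is weakly Boolean. In $A\times A'$, the statement $C_p$ is the conjunction $C\wedge C'$ of the corresponding statements in the factors. Assume $(C\wedge C')\Rightarrow p$. If $C$ holds, then $C'\Rightarrow p$, so $p$ holds by the axiom for $A'$. Thus $C\Rightarrow p$, and $p$ holds by the axiom for $A$.

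*Equalizers.* Let $E$ be the equalizer of $f,g:A\to B$, with $A$ weakly Boolean, and let $a,b\in E$. Suppose that $C_p(a,b)$ holds in $A$, with reduced witness $c$. Then $fc$ and $gc$ are reduced witnesses of the same statement in $B$. So they are equal, and $c\in E$. Hence $C_p(a,b)$ has the same truth value in $E$ as in $A$. ∎

**Lemma 3.4.** *If $A$ is weakly Boolean and $f:A\to B$ has trivial kernel, then $f$ is injective.*

*Proof.* Suppose that $fa=fb$, and let $p$ be the truth value of $b\le a$. To prove $p$, we may assume $C_p(a,b)$. Let $c$ be the reduced witness.

Since $c\ge a$, we have $fc\ge fa=fb$. So $fc=f(c\vee b)=1$, and hence $c=1$. It follows that $b\le a^p$, and therefore
$$b=b\wedge a^p=\bigvee\bigl(\{b\wedge a\}\cup\{b\mid p\}\bigr).$$
By the definition of $p$, every element of this set lies below $a$. So $b\le a$, which is $p$. By symmetry $a\le b$. ∎

**Proof of Theorem A(1) and A(2).** Section 2 proves (1) for $\mathbf I(\mathcal S)$.

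By Lemma 3.3, $\mathbf W(\mathcal S)$ is closed under finite limits, images and quotients by congruences. So it is pointed and Barr-exact, its regular epimorphisms are the surjections, and its kernels and cokernels are computed in $\mathbf I(\mathcal S)$.

A kernel is the kernel of its cokernel, and dually. Hence a morphism of $\mathbf W(\mathcal S)$ is a kernel, or a cokernel, exactly when it is one in $\mathbf I(\mathcal S)$. Propositions 2.3 and 2.5 therefore pass to $\mathbf W(\mathcal S)$.

Let $f:A\to B$ be a surjection with $A$ weakly Boolean. The induced surjection $A/\ker f\to B$ has trivial kernel and weakly Boolean domain. By Lemma 3.4 it is an isomorphism, so $f$ is a cokernel. Together with Lemma 3.2, this proves (2). ∎

## 4. Topologies as short exact sequences

**Proof of Theorem A(3).** A congruence on $\Omega$ is closed under arbitrary joins, because adjoining $(0,0)$ to a subset makes it inhabited without changing its join. So congruences on $\Omega$ are frame congruences.

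By the classical correspondence [J1, II.2], frame congruences are in bijection with nuclei. The nucleus $j$ sends an element to the largest member of its class, and the quotient is $j:\Omega\to\Omega_j$. Nuclei on $\Omega$ are the Lawvere–Tierney topologies.

Since $\Omega$ is weakly Boolean, each of these quotients is the cokernel of its kernel $J$. Conversely, every cokernel is a quotient by a congruence. All three terms of (1) lie in $\mathbf W(\mathcal S)$ by Lemma 3.3. This proves the first assertion in both categories.

For the second, recall that short exact sequences with a given middle term correspond to its normal subobjects. Let $e:\Omega\to\Omega/J$ be the quotient map. Inverse image under $e$ sends normal subobjects of $\Omega/J$ to normal subobjects $L\supseteq J$ of $\Omega$. It is an order embedding because $e$ is surjective. Every such $L$ occurs, because $\Omega\to\Omega/L$ factors through $e$.

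By the proof of Proposition 2.5, $K/J$ is the normal subobject corresponding to $K$. Since kernels compose, the normal subobjects of $K/J$ are exactly the normal subobjects of $\Omega/J$ contained in $K/J$. These correspond to the topologies $L$ with $J\subseteq L\subseteq K$. ∎

We now recall the definitions of [FJ]. Let $A$ be a presheaf of meet-semilattices with top on $\mathcal C$. A *sink* on $X$ is a small family $(a_i,f_i)$ with $f_i:X_i\to X$ and $a_i\in A(X_i)$. Its *join*, if it exists, is the least $u\in A(X)$ with $a_i\le f_i^*u$ for all $i$.

A *distributivity* is a class of selected sinks, all having joins, with two properties:

- It contains the sinks $(a,1_X)$ and is closed under bijective reindexing and substitution.
- If $(a_i,f_i)$ is selected with join $u$, and $c\in A(X)$, then $(a_i\wedge f_i^*c,f_i)$ is selected with join $u\wedge c$.

The objects of $\mathbf{DFrm}(\mathcal C)$ are such presheaves equipped with a distributivity. Its morphisms are the natural maps that preserve finite meets, selected sinks and their joins.

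Call a sink *anchored* if some $f_i$ is a split epimorphism.

**Proof of Theorem A(4).** Let $A\in\mathbf I(\mathcal C)$. An element of the power object $PA$ at stage $X$ is a subpresheaf $S\subseteq \mathcal C(-,X)\times A$. A sink generates such a subpresheaf, consisting of the pairs $(f_ih,h^*a_i)$, and every $S$ arises in this way.

The stage $X$ forces "$S$ is inhabited" exactly when $S$ contains a pair $(1_X,a)$, that is, when the sink is anchored. It forces "$u$ is an upper bound of $S$" exactly when $a_i\le f_i^*u$ for all $i$. So the internal inhabited joins are precisely the joins of anchored sinks.

Anchored sinks include the sinks $(a,1_X)$. They are closed under substitution because split epimorphisms compose. The internal subset $\{s\wedge c:s\in S\}$ is generated by the sink $(a_i\wedge f_i^*c,f_i)$, so the internal distributive law gives the second property above. Hence the anchored sinks form a distributivity on $A$.

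The image of $S$ under a natural map is generated by the image sink. So a natural map preserves internal inhabited joins exactly when it preserves joins of anchored sinks. This gives a full and faithful functor $\mathbf I(\mathcal C)\to\mathbf{DFrm}(\mathcal C)$. ∎

In [FJ], the short exact sequences of $\mathbf{DFrm}(\mathcal C)$ with a given middle term are called its *extensional presentations*.

**Corollary 4.1.** *For every distributivity on the presheaf of sieves that contains the anchored sinks, extensional presentations correspond bijectively to Grothendieck topologies. Selecting all sinks gives [FJ, Theorem 3.1].*

*Proof.* A *distributivity congruence* is a restriction-stable family of meet congruences such that any two selected sinks with the same arrows and congruent entries have congruent joins. By [FJ, Lemma 2.8 and §2.5], extensional presentations correspond to the subpresheaves that occur as the class of $1$ for a distributivity congruence.

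A distributivity congruence respects anchored sinks, so it is a congruence in $\mathbf I(\mathcal C)$. Conversely, a congruence in $\mathbf I(\mathcal C)$ respects every sink of sieves, since adjoining $(\varnothing,1_X)$ anchors a sink without changing its join. Now apply Theorem A(3). ∎

## 5. Proof of Theorem B

Pullback functors between slices of a topos are logical, so they preserve weakly Boolean objects. By Section 3, the categories $\mathbf W(\mathcal S/X)$ therefore satisfy the hypotheses.

For the inclusion, after replacing $\mathcal S$ by a slice, it suffices to treat $A\in\mathbf N_1$. Pass to the slice over
$$\{(a,b,p)\in A\times A\times\Omega : C_p(a,b)\Rightarrow p\}.$$
There $a,b,p$ are global elements satisfying $C_p(a,b)\Rightarrow p$, and we must prove $p$. Consider
$$P=\{(x,u,v)\in A\times\Omega\times\Omega:\ x\wedge b=a^u\wedge b,\ \ x\vee b=b^v\}.$$
This is a finite limit of a diagram built from $A$, $\Omega$ and the quotient ${\downarrow}b$ of $A$. So it lies in the given subcategory. The projection $\pi(x,u,v)=v$ is surjective, since $(b^v,1,v)\in P$. By normality, $\pi$ is the cokernel of its kernel.

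Let $j$ be the nucleus $ju=((u\Rightarrow p)\Rightarrow p)$, and define a morphism $r:P\to\Omega_j$ by $r(x,u,v)=ju$. Suppose that $(x,u,1)\in P$ and $u\Rightarrow p$. Then $x\vee b=1$ and $x\wedge b\le a^u\le a^p$. So $C_p(a,b)$ holds, and hence so does $p$. This shows that $r$ kills $\ker\pi$, so $r$ factors through $\pi$.

Both $(a\wedge b,0,0)$ and $(b,1,0)$ lie in $P$, and they have the same image under $\pi$. Hence $p=j0=j1=1$. ∎

## 6. Proof of Theorem C

From now on we reason externally, in classical mathematics. Write $\langle f\rangle$ for the principal sieve generated by $f$.

**Proposition 6.1.** *If principal sieves in $\mathcal C$ satisfy the descending chain condition, then $\mathbf W(\mathcal C)$ is closed under small limits in $\mathbf I(\mathcal C)$.*

*Proof.* Let $A\in\mathbf I(\mathcal C)$, let $a,b\in A(X)$, and let $p$ be a sieve on $X$. The truth value of $C_p(a,b)$ is the sieve $T(a,b,p)$ of all $h:Z\to X$ such that $C_{h^*p}(h^*a,h^*b)$ has a witness in $A(Z)$. By Kripke–Joyal semantics, $A$ is weakly Boolean exactly when, for all $X,a,b,p$,
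$$T(a,b,p)\subseteq p\ \Longrightarrow\ p\text{ is maximal}. \tag{2}$$

For $f:Y\to X$, let $M_f$ be the sieve $\{g:\langle fg\rangle\ne\langle f\rangle\}$ on $Y$. We show that (2) is equivalent to the following condition.

$(*)$ For all $a,b\in A(X)$ and $f:Y\to X$, the statement $C_{M_f}(f^*a,f^*b)$ has a witness in $A(Y)$.

Assume (2). Given $f$, let $p=\{h: f\notin\langle h\rangle\}$. This is a sieve on $X$ with $f\notin p$ and $f^*p=M_f$. By (2), there is $h\in T(a,b,p)$ outside $p$. Then $f\in\langle h\rangle\subseteq T(a,b,p)$, which is $(*)$.

Assume $(*)$, and let $p$ be a non-maximal sieve. By the chain condition, choose $f\notin p$ with $\langle f\rangle$ minimal. Then $M_f\subseteq f^*p$. By $(*)$ and monotonicity, $f\in T(a,b,p)$. So $T(a,b,p)\not\subseteq p$, which proves (2).

Condition $(*)$ passes to arbitrary products, by choosing witnesses componentwise. Equalizers are covered by Lemma 3.3. ∎

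For an object $c$, let $J_c$ be the topology in which a sieve covers $X$ when it contains every arrow $c\to X$. Two sieves have the same $J_c$-closure exactly when they contain the same arrows with domain $c$.

**Proposition 6.2.** *Suppose that $\mathcal C$ contains a sequence $c_0\leftarrow c_1\leftarrow c_2\leftarrow\cdots$ such that there is no arrow $c_n\to c_{n+1}$ for any $n$. Then $\mathcal C$ has no proper, countably complete realization.*

*Proof.* For $m\ge n$, let $t_{nm}:c_m\to c_n$ be the composite. Declare a sieve $S$ on $X$ to be $J_\infty$-covering if, for every $n$ and every $g:c_n\to X$, there is $m\ge n$ with $gt_{nm}\in S$.

Maximal sieves cover, and covers are stable under pullback. For locality, suppose that $S$ covers and that $f^*R$ covers for all $f\in S$. Given $g$, choose $m$ with $gt_{nm}\in S$. Then $(gt_{nm})^*R$ covers $c_m$, so it contains some $t_{mk}$. Hence $gt_{nk}\in R$. So $J_\infty$ is a topology. Write $q_n$ and $q_\infty$ for the closure maps of $J_{c_n}$ and $J_\infty$.

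In a countably complete realization, form the limit $P$ whose underlying presheaf is
$$UP=\bigl\{(S,(S_n)_n,T)\in\Omega\times\Omega^{\mathbb N}\times\Omega_{J_\infty}:\ q_nS_n=q_nS,\ \ q_\infty S_n=T\ \text{ for all }n\bigr\}.$$
Let $u$ and $v$ be the projections to the coordinates $S$ and $T$.

Consider an element of $UP(X)$ with $S$ maximal. Then $S_n$ contains all arrows $c_n\to X$, and so does $T\supseteq S_n$. This holds for every $n$, so the closed sieve $T$ is $J_\infty$-covering and hence maximal. Thus $vk$ is null whenever $uk$ is null.

Suppose that $u=me$, with $m$ monic and $e$ the cokernel of some $k$. Then $uk$ is null, so $vk$ is null and $v$ factors through $e$. The map $Um$ is injective, because $U$ preserves pullbacks. Therefore, in $UP$, the coordinate $S$ determines the coordinate $T$.

Let $R_n$ be the sieve of arrows into $c_0$ whose domain admits an arrow to $c_{n+1}$. It contains no arrow with domain $c_n$, so $q_nR_n=q_n\varnothing$. It contains every arrow $c_l\to c_0$ with $l>n$, so $q_\infty R_n=1$. Hence
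$$(\varnothing,(R_n)_n,1)\qquad\text{and}\qquad(\varnothing,(\varnothing)_n,q_\infty\varnothing)$$
both belong to $UP(c_0)$. Their first coordinates agree. Their last coordinates differ, since the empty sieve does not $J_\infty$-cover $c_0$. This is a contradiction. ∎

**Proof of Theorem C.** Principal sieves on an object $Y\to X$ of $\mathcal C/X$ correspond to principal sieves on $Y$. So the chain condition passes to slices. Proposition 6.1 then gives (1)⇒(2), as well as the completeness of $\mathbf W(\mathcal C)$. Theorem A gives (2)⇒(3).

If (1) fails, take a chain $\langle f_0\rangle\supsetneq\langle f_1\rangle\supsetneq\cdots$ on some object $X$. The objects $f_n$ of $\mathcal C/X$ satisfy the hypothesis of Proposition 6.2, so (3) fails.

Finally, Proposition 6.1 applies to every well-founded poset, and Proposition 6.2 applies to every other poset. ∎

## 7. Proof of Theorem D

The split short five lemma says that a morphism of split epimorphisms, compatible with their sections, is invertible if it is invertible on codomains and on kernels.

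**Groupoids.** Slices of a groupoid are groupoids, and their presheaf toposes are Boolean. In a weakly Boolean object of such a topos, every ${\uparrow}a$ is a Boolean algebra. A morphism $f$ restricts to Boolean homomorphisms ${\uparrow}a\to{\uparrow}fa$.

Hence $(x\to y)\wedge(y\to x)$ is an abelian group operation with neutral element $1$, and all morphisms preserve it. Bijective morphisms are invertible. So the split short five lemma for abelian groups implies the lemma for $\mathbf W(\mathcal C/X)$.

**Other categories.** If every arrow of $\mathcal C$ is a split epimorphism, then $\mathcal C$ is a groupoid. Otherwise some slice contains an arrow $d\to c$ with no arrow $c\to d$. Take a pointed realization over this slice with $U$ faithful. Its null morphisms are its zero morphisms.

Put $A=\hat\Omega_{J_c\cap J_d}$. The cokernel property gives morphisms $\alpha:A\to\hat\Omega_{J_c}$ and $\beta:A\to\hat\Omega_{J_d}$ under $\hat\Omega$. The $(J_c\cap J_d)$-closure of a sieve is the intersection of its $J_c$-closure and its $J_d$-closure. So $U\alpha$ and $U\beta$ are jointly injective, and by faithfulness $\alpha$ and $\beta$ are jointly monic.

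Form the finite limits
$$N=\{(x,y)\in A^2:\ \beta x=1,\ \alpha x=\alpha y\},$$
$$M=\{(x,y,w)\in N\times A:\ \alpha w=1,\ \beta w=\beta y\}.$$
Their projections to $x\in\ker\beta$ are split by $x\mapsto(x,x)$ and $x\mapsto(x,x,1)$. The projection $M\to N$ is compatible with these maps.

When $x=1$, the equations give $\alpha w=\alpha y$ and $\beta w=\beta y$, so $w=y$. Thus $M\to N$ induces an isomorphism on kernels, both being $\ker\alpha$.

However, $UM(c)\to UN(c)$ is not surjective. Let $R$ be the sieve of arrows into $c$ whose domain receives no arrow from $c$. It contains every arrow $d\to c$ and no arrow $c\to c$. Let $x$ and $y$ be the $(J_c\cap J_d)$-closures of $R$ and $\varnothing$. Then $(x,y)\in UN(c)$.

Suppose that $(x,y,w)\in UM(c)$. Since $\alpha w=1$, the sieve $w$ contains $1_c$, so $w=1$. Then $\beta y=1$, which says that the empty sieve $J_d$-covers $c$. This is false, because there is an arrow $d\to c$. So $M\to N$ is not invertible, and the split short five lemma fails. ∎

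## References

- [EJP] L. Esakia, M. Jibladze, D. Pataraia, *Scattered toposes*, Ann. Pure Appl. Logic 103 (2000), 97–107.
- [FJ] R. Ferguson, Z. Janelidze, *Grothendieck topologies are extensional presentations of the form of sieves*, arXiv:2609.14671 (2026).
- [FM] P. F. Faul, G. R. Manuell, *Artin glueings of frames as semidirect products*, arXiv:1907.05104.
- [G] M. Grandis, *Homological Algebra in Strongly Non-Abelian Settings*, World Scientific, 2013.
- [Ja] Z. Janelidze, *The pointed subobject functor, 3×3 lemmas, and subtractivity of spans*, Theory Appl. Categ. 23 (2010), 221–242.
- [Ji] M. Jibladze, *One more notion of relative Booleanness*, Proc. Inst. Cybernetics (Georgian Acad. Sci.) 2 (2002).
- [J1] P. T. Johnstone, *Stone Spaces*, Cambridge University Press, 1982.
- [J2] P. T. Johnstone, *Sketches of an Elephant*, Oxford University Press, 2002.
- [L] B. Lindenhovius, *Grothendieck topologies on a poset*, arXiv:1405.4408.
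- [MM] S. Mac Lane, I. Moerdijk, *Sheaves in Geometry and Logic*, Springer, 1992.
- [MaMe] S. Mantovani, M. Messora, *Prenormal categories*, arXiv:2507.03459.
- [Mq] J. Marquès, *A criterion for categories on which every Grothendieck topology is rigid*, arXiv:2407.18417.
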